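\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{On the limit sets in the Ambrosetti--Malchiodi--Ni conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Ambrosetti, Malchiodi and Ni conjectured that the $k$-dimensional sets on which positive solutions of $\e^2\Delta u-Vu+u^p=0$ concentrate are the stationary submanifolds of $\int_KV^\sigma$, where $\sigma=\frac{p+1}{p-1}-\frac{n-k}2$. Non-degenerate stationary submanifolds are known to be concentration sets. We decide the converse in every dimension and codimension. It is true if $k=1$ and $p=\frac{n+2}{n-2}$. It is false in all other cases, even for solutions arbitrarily close to the ground state profile. For curves we find the law that replaces it: the conjectured functional is the endpoint of a one-parameter family of weighted lengths, and every non-degenerate critical curve of any of them is a concentration set. For the cubic equation in dimension two we prove that every concentration curve is critical for one of these lengths.

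\tableofcontents

\section{Introduction and main results}

We consider positive solutions of
\begin{equation}\label{eq}
-\e^2\Delta u+V(z)u=u^p\quad\text{on }M.
\end{equation}
Here $(M,g)$ is a closed $n$-dimensional Riemannian manifold or $\R^n$, and $V$ is smooth and bounded between two positive constants. Such solutions are standing waves of the nonlinear Schr\"odinger equation. Since the work of Floer--Weinstein \cite{FW} it has been known that they can concentrate at critical points of $V$ as $\e\to0$. Our subject is concentration on sets of positive dimension.

Throughout, $K\subset M$ is a closed connected embedded submanifold of dimension $k\in\{1,\dots,n-1\}$, and
\[
N=n-k,\qquad p>1,\qquad \sigma=\frac{p+1}{p-1}-\frac N2>0 .
\]
The last inequality says that $p$ is subcritical in $\R^N$. We write $w$ for the positive radial ground state of $\Delta w-w+w^p=0$ in $\R^N$. We call $K$ a \emph{concentration set} if there are $\e_j\to0$, positive solutions $u_j$ of \eqref{eq} with $\e=\e_j$, and constants $c,C>0$ such that
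\begin{equation}\label{conc}
u_j\ge c\ \text{ on }K,\qquad u_j\le C\exp\big(-c\dist(\cdot,K)/\e_j\big)\ \text{ on }M .
\end{equation}

A function with profile $w$ in the normal spaces of $K$ has energy proportional to $\e^N\int_KV^\sigma$. This led Ambrosetti--Malchiodi--Ni \cite{AMN} to a conjecture with two halves. The first is that a limit set must be \emph{stationary} for $\int_KV^\sigma$, that is,
\begin{equation}\label{amn}
\mathbf H_K=\sigma\nabla^\perp\log V ,
\end{equation}
where $\mathbf H_K$ is the mean curvature vector. The second is that a non-degenerate stationary submanifold is a limit set, along some sequence $\e_j\to0$.

The second half was proved by del Pino--Kowalczyk--Wei \cite{dKW} for planar curves, by Mahmoudi--Malchiodi--Montenegro \cite{MMM} for curves in any dimension, by Wang--Wei--Yang \cite{WWY} for hypersurfaces, and by Mahmoudi--Subiabre S\'anchez--Yao \cite{MSY} in general. The first half has been checked in special situations, namely for radial solutions \cite{AMN} and in a planar model with a mass constraint \cite{DWY}. We settle it as follows.

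\begin{theorem}\label{t1}
\begin{enumerate}
\item[(i)] If $k=1$, $n\ge3$ and $p=\frac{n+2}{n-2}$, then for every $M$ and $V$ all concentration sets satisfy \eqref{amn}.
\item[(ii)] For every other choice of $n,k,p$ there are a potential $V$ on $\R^n$ and a smooth family of submanifolds $K_I$, $0\le I<I_1$, with the following properties. $K_0$ is stationary and non-degenerate. For $I>0$, $K_I$ is a concentration set and does not satisfy \eqref{amn}. The corresponding solutions differ uniformly by $O(\sqrt I)+o(1)$ from the ground state profile around a submanifold within distance $O(\e_j)$ of $K_I$.
\item[(iii)] If $k=1$ and $\sigma\ne\frac12$, then for any $M$ and $V$ such a family issues from every non-degenerate stationary curve that is not a geodesic of $g$.
\end{enumerate}
\end{theorem}

The reason is that $w$ is not the only possible profile. Dancer \cite{Da} found a branch of positive solutions of $\Delta U-U+U^p=0$ in $\R\times\R^N$ that bifurcate from $w$, are periodic in $y\in\R$ and decay in $x\in\R^N$. We write them as $U_\iota(q(\iota)y,x)$, with $U_\iota(\theta,x)$ of period $2\pi$ in $\theta$. Put $\langle f_1,f_2\rangle=\frac1{2\pi}\int_0^{2\pi}\!\int_{\R^N}f_1f_2\,dx\,d\theta$. We use as parameter the \emph{action}
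\[
\iota=q\,\langle\del_\theta U_\iota,\del_\theta U_\iota\rangle\in(0,I_*),
\]
and we introduce the \emph{Hamiltonian}, which does not depend on $\theta$,
\[
H(\iota)=\int_{\R^N}\Big(\frac{|\nabla_xU_\iota|^2-q^2(\del_\theta U_\iota)^2+U_\iota^2}2-\frac{U_\iota^{p+1}}{p+1}\Big)dx .
\]
We set $U_0=w$. The number $I_*>0$ is given by Proposition \ref{branch}. When $N=1$ and $p=3$, the interval $(0,I_*)$ covers the whole branch. For $k=1$ and $I\ge0$ define
\begin{equation}\label{FI}
F_I=V^\sigma H\big(IV^{\frac12-\sigma}\big)\qquad\text{on the set where }\ IV^{\frac12-\sigma}<I_* .
\end{equation}
Thus $F_0$ is a constant multiple of the weight of \cite{AMN}. A closed critical curve of $\int F_I\,ds$ is \emph{non-degenerate} if it has no non-zero periodic normal Jacobi field.

\begin{theorem}\label{t2}
Let $k=1$ and $I>0$, and let $\gamma$ be a non-degenerate simple closed critical curve of $\int F_I\,ds$. Then $\gamma$ is a concentration set. More precisely, put $\iota=IV^{\frac12-\sigma}$ and $\Theta=\int_\gamma\sqrt V\,q(\iota)\,ds$. For every large integer $m$ there is a solution $u_m$ with $\e=\e_m=\Theta/(2\pi m)+O(m^{-2})$ that satisfies \eqref{conc}. In Fermi coordinates $(s,X)$ along $\gamma$,
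\begin{equation}\label{prof}
u_m=V^{\frac1{p-1}}\,U_{\iota}\Big(\theta_m(s),\sqrt V\Big(\frac X{\e_m}-\xi(s)\Big)\Big)+O(\e_m).
\end{equation}
Here $V$ and $\iota$ are evaluated at $\gamma(s)$, $\xi$ is a smooth normal field, and $\e_m\theta_m'=\sqrt V\,q(\iota)+O(\e_m)$.
\end{theorem}

For the cubic equation in two dimensions there are no further laws.

\begin{theorem}\label{t3}
Let $n=2$ and $p=3$, so that $F_I=V^{3/2}H(I/V)$, and let $\gamma$ be a smooth simple closed curve.
\begin{enumerate}
\item[(i)] If $\gamma$ is a concentration set, then it is critical for $\int F_I\,ds$ for some $I\in[0,I_*\min_\gamma V)$.
\item[(ii)] If $\gamma$ is a non-degenerate critical curve of $\int F_I\,ds$ for some such $I$, then it is a concentration set.
\end{enumerate}
\end{theorem}

The case $I=0$ of (ii) is the theorem of \cite{dKW,MSY}. For radial potentials, the equality \eqref{amn} turns into an inequality.

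\begin{corollary}\label{cor}
Let $M=\R^2$, $p=3$ and $V=V(|z|)$. The circle of radius $r$ is critical for some $\int F_I\,ds$ if and only if
\[
0<-\frac{rV'(r)}{V(r)}\le\frac23 ,
\]
whereas \eqref{amn} is the case of equality. Given such values of $V(r)$ and $V'(r)$, the circle is a concentration set for all $V''(r)$ outside a discrete set. In particular, there are potentials that have concentration curves although no closed curve satisfies \eqref{amn}.
\end{corollary}

\begin{remark}\rm
Theorem \ref{t3} and Corollary \ref{cor} use the recent classification by Wei--Yang \cite{WY} of the planar cubic solutions that decay in one direction; it is recalled in the Appendix. Theorem \ref{t1}, and Theorem \ref{t2} with a small $I_*$, do not depend on it.
\end{remark}

\begin{remark}\rm
For $k\ge2$ our examples are $O(k)$-invariant. In that range we obtain a balance law valid for all concentration sets (Proposition \ref{law}), but not a characterization of them. That law also shows that \eqref{amn} does hold whenever the tangential Dirichlet energy disappears in the limit.
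\end{remark}

The closest earlier work is \cite{MMM}. There, complex solutions with a rapidly rotating phase concentrate on critical curves of a modified functional; their modulus still has a ground state profile. Positive solutions made of many spikes arranged along a curve appear in \cite{WYan,dWY,ACW}. Those spikes separate on the scale of their width, so the lower bound in \eqref{conc} fails. A geometric analogue of \eqref{prof} is Ma's construction of Delaunay type surfaces along a closed geodesic \cite{Ma}.

The functional \eqref{FI} comes from Whitham's averaged Lagrangian \cite{Wh}, and $I$ is the associated adiabatic invariant. Such invariants were used for \eqref{eq} in dimension one by Felmer--Torres \cite{FT}. The Hamiltonian identity is taken from \cite{GMX}. As in \cite{MSY}, we build approximate solutions of arbitrary order. The linear theory is different: we control the small eigenvalues through Wronskians with approximate Jacobi fields, and we treat $\e$ as an unknown.

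Section 2 contains the balance law and the geometric setting. Section 3 constructs the approximate solutions, and Section 4 proves Theorem \ref{t2}. The other results are proved in Section 5. The Appendix establishes the properties of Dancer's solutions that we use.

\section{Geometric background}

\subsection{The balance law}
Put $e_j=\frac12\e_j^2|\nabla u_j|^2+\frac12Vu_j^2-\frac1{p+1}u_j^{p+1}$.

\begin{proposition}\label{law}
Let $u_j$ satisfy \eqref{eq} and \eqref{conc}. Along a subsequence there are bounded functions $e,\mathsf m$ and a bounded symmetric tensor $B\ge0$ on $K$ such that, as measures,
\[
\e_j^{-N}e_j\rightharpoonup e,\qquad \e_j^{-N}Vu_j^2\rightharpoonup \mathsf m,\qquad \e_j^{2-N}du_j\otimes du_j\rightharpoonup B\oplus e\,g^\perp .
\]
Moreover $\mathsf m=2\sigma e-\tr B\ge c>0$, and every vector field $Y$ on $M$ satisfies
\begin{equation}\label{bal}
\int_K\Big\{(e\,g_K-B):\nabla Y+\frac{\mathsf m}2\,Y\cdot\nabla\log V\Big\}=0 .
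\end{equation}
If $B=0$, then \eqref{amn} holds.
\end{proposition}

\begin{proof}
By interior estimates, $\e_j|\nabla u_j|$ obeys the upper bound in \eqref{conc}. Hence the three measures, and also $\e_j^{-N}u_j^{p+1}$, converge along a subsequence to measures on $K$ with bounded densities. Call the last two densities $G$ and $\mathsf p$. The lower bound in \eqref{conc} and the gradient bound give $\mathsf m\ge c$.

The stress tensor $S_j=e_jg-\e_j^2du_j\otimes du_j$ satisfies
\begin{equation}\label{stress}
\operatorname{div}S_j=\tfrac12u_j^2\nabla V .
\end{equation}
In the limit this gives \eqref{bal} with $eg-G$ in place of $e\,g_K-B$. Take fields $Y$ that vanish on $K$ and have arbitrary normal derivative. We find that $eg-G$ annihilates normal vectors. So $G=B\oplus e\,g^\perp$, and \eqref{bal} follows.

Testing \eqref{eq} with $fu_j$, for smooth $f$, gives $\tr B+Ne+\mathsf m=\mathsf p$. Hence $e=\frac{p-1}{2(p+1)}\mathsf p$ and $\mathsf m=2\sigma e-\tr B$. If $B=0$, then $e>0$, and normal fields in \eqref{bal} give \eqref{amn}.
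\end{proof}

For a curve $\gamma$ parametrized by arclength, put $T=e-B$. Then \eqref{bal} says that $T$ is Lipschitz and
\begin{equation}\label{curve}
\nabla_s(T\gamma')=\big(\sigma T+(\sigma-\tfrac12)B\big)\nabla\log V .
\end{equation}

\subsection{The auxiliary weighted functionals}
We carry out the construction in two settings at once.
\begin{enumerate}
\item[(a)] $k=1$. We put $\bar M=M$ and $\omega\equiv1$.
\item[(b)] $k\ge2$ and $M=\R^N\times\R^k$, with $V$ and all other functions invariant under $O(k)$. We put $\bar M=\R^N\times(0,\infty)$ and $\omega=r^{k-1}$, where $r$ is the last coordinate.
\end{enumerate}
In both cases $\dim\bar M=N+1$, and the Laplacian of $M$ is $\omega^{-1}\operatorname{div}(\omega\nabla\,\cdot)$ on $\bar M$. A simple closed curve $\gamma\subset\bar M$ generates a $k$-dimensional submanifold $K\subset M$. In case (b), $K$ is diffeomorphic to $S^1\times S^{k-1}$. We extend \eqref{FI} by
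\[
\iota=\frac I{\omega V^{\sigma-1/2}},\qquad F_I=\omega V^\sigma H(\iota).
\]
Let $\kappa$ be the curvature vector of $\gamma$. We shall see that $H'=-q$. Therefore $\gamma$ is critical for $\int F_I\,ds$ if and only if
\begin{equation}\label{geo}
\kappa=\nabla^\perp\log(\omega V^\sigma)+\frac{\iota\,q(\iota)}{H(\iota)}\,\nabla^\perp\log\big(\omega V^{\sigma-\frac12}\big).
\end{equation}
For $I=0$ this is \eqref{amn} for $K$. We prove Theorem \ref{t2} in both settings, with these $\iota$ and $F_I$.

\subsection{Fermi coordinates}
In Sections 3 and 4, $\gamma$ is a non-degenerate critical curve for the value $I_0>0$, and $\ell$ is its length. We use Fermi coordinates $(s,X)\in\R\times\R^N$, given by a parallel normal frame, on the cyclic cover of a tube around $\gamma$. The deck transformation $\tau$ shifts $s$ by $\ell$ and acts on $X$ by the holonomy. ``Periodic'' means invariant under $\tau$. Greek indices run from $0$ to $N$, the index $0$ refers to $s$, and $\varrho=\omega\sqrt{\det g}$.

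\section{Construction of approximate solutions}

\subsection{Facts on the limit equation}
Write $\mathsf U(y,x)=U_\iota(q(\iota)y,x)$. The linearized equation
\begin{equation}\label{lin}
-\Delta\phi+\phi-p\,\mathsf U^{p-1}\phi=0\quad\text{in }\R\times\R^N
\end{equation}
has the $2N+2$ solutions
\begin{equation}\label{fields}
\del_{x_i}\mathsf U,\qquad R_i=y\,\del_{x_i}\mathsf U-x_i\,\del_y\mathsf U,\qquad \mathsf U_\theta=q^{-1}\del_y\mathsf U,\qquad \del_\iota\mathsf U .
\end{equation}

\begin{proposition}\label{branch}
There are $I_*>0$ and a smooth family $(U_\iota,q(\iota))$, $0<\iota<I_*$, of positive solutions as in Section 1, even in $\theta$ and radial in $x$, with the following properties.
\begin{enumerate}
\item[(i)] $H>0$ and $H'=-q<0$.
\item[(ii)] $H$ is smooth and positive up to $\iota=0$, and $U_\iota=w+O(\sqrt\iota)$ uniformly.
\item[(iii)] Every solution of \eqref{lin} with $|\phi|\le C(1+|y|)$ is a linear combination of \eqref{fields}.
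\end{enumerate}
If $N=1$ and $p=3$, one may take the whole family $0<H<\frac43$. Then $\iota q/H\to\infty$ as $\iota\to I_*$.
\end{proposition}

The proof is in the Appendix.

For solutions of \eqref{lin} that decay in $x$, the Wronskian
\[
W(\phi,\psi)=\int_{\R^N}(\psi\phi_y-\phi\psi_y)\,dx
\]
does not depend on $y$. By the divergence theorem it can be computed as a flux through any transversal hyperplane. We have
\begin{equation}\label{wr}
W(\del_{x_i}\mathsf U,R_j)=-H\delta_{ij},\qquad W(\del_\iota\mathsf U,\mathsf U_\theta)=1 .
\end{equation}
For the first identity, substitute the equation for $\mathsf U_{yy}$ and integrate by parts in $x$. For the second, use $\del_\iota\mathsf U=\del_\iota U_\iota+q'y\,\del_\theta U_\iota$ and average in $\theta$; the result is $\frac d{d\iota}\big(q\langle\del_\theta U_\iota,\del_\theta U_\iota\rangle\big)$. The Wronskians of the remaining pairs vanish by parity in $x$. So $W$ is non-degenerate on the span of \eqref{fields}.

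Scaling in $x$ gives the Pohozaev identity
\begin{equation}\label{poh}
\langle|\nabla_xU_\iota|^2,1\rangle=N\mathcal E,
\end{equation}
where $\mathcal E=H+q\iota$ is the mean energy per unit length.

We call a function of $(\theta,x)$ and of some parameters \emph{tame} if each of its derivatives is bounded by $C(1+|x|)^Ce^{-|x|}$, locally uniformly in the parameters. The barriers $|x|^ae^{-|x|}$ and interior estimates give three facts.
\begin{itemize}
\item $U_\iota$ is tame, and $U_\iota\ge c(1+|x|)^{-N}e^{-|x|}$.
\item Consequently $U_\iota^{p-j}f_1\cdots f_j$ is tame if the $f_i$ are.
\item A decaying periodic solution of \eqref{lin} with a tame right-hand side is tame, provided it is smooth in the parameters.
\end{itemize}
We keep the word ``tame'' after a linear change of the variable $x$ that depends smoothly on the parameters.

\subsection{Local approximate solutions}
Let $\Phi(s)\in\R^N$ be smooth and small in $C^1$, let $\nu(s)>0$, and let $I$ be near $I_0$. We look for
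\begin{equation}\label{ans}
u=U(s,\theta,x),\qquad \theta=\theta_0+\frac{S(s)}\e,\qquad S(s)=\int_0^s\nu,\qquad x=\frac{X-\Phi(s)}\e ,
\end{equation}
with $U$ of period $2\pi$ in $\theta$. The operators $\e\del_s$ and $\e\del_{X_i}$ become
\[
D_0=\nu\del_\theta-\Phi'\cdot\nabla_x+\e\del_s,\qquad D_i=\del_{x_i}.
\]
With all coefficients evaluated at $(s,\Phi+\e x)$, put
\[
\mathcal S=-D_\alpha(\varrho g^{\alpha\beta}D_\beta U)+\varrho(VU-U^p),\qquad
\mathcal A=\langle\varrho g^{0\beta}D_\beta U,U_\theta\rangle .
\]
Equation \eqref{eq} holds if $\mathcal S=0$. The expressions $\mathcal S$ and $\mathcal A-I$ are the variational derivatives, with respect to $U$ and $\nu$, of
\[
\mathcal R=\int\Big\{\Big\langle\tfrac12g^{\alpha\beta}D_\alpha UD_\beta U+\tfrac12VU^2-\tfrac1{p+1}U^{p+1},\ \varrho\Big\rangle-I\nu\Big\}ds .
\]
The coefficients do not depend on $\theta$. Also, $\mathcal R$ is unchanged when $x$ is translated by $\Psi(s)$ in $U$ and $\Phi$ is replaced by $\Phi+\e\Psi$. These two invariances give, for compactly supported $\Psi$,
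\begin{equation}\label{noe}
\langle\mathcal S,U_\theta\rangle=-\e\mathcal A'(s),\qquad
\e\,\del_\Phi\mathcal R[\Psi]=-\int\langle\mathcal S,\Psi\cdot\nabla_xU\rangle\,ds .
\end{equation}

\subsubsection{Order zero}
For $\e=0$, the equation $\mathcal S=0$ is a constant coefficient equation on the tangent space at $(s,\Phi(s))$. Let $t=\del_s+\Phi'\cdot\del_X$. Let $(y_*,x_*)$ be orthonormal coordinates on that space, with the $y_*$-axis along $t$. Consider
\[
V^{\frac1{p-1}}U_\iota\big(\sqrt V q(\iota)\,y_*,\sqrt Vx_*\big),\qquad \iota=\frac I{\omega V^{\sigma-1/2}} .
\]
Written in the variables $(\theta,x)$, with $\nu^0=|t|\sqrt Vq(\iota)$, this is a solution $U^0$ of $\mathcal S=0$, $\mathcal A=I$. The pair $(U^0,\nu^0)$ is a smooth function of $(s,\Phi,\Phi',I)$. The integrand of $\mathcal R$ equals
\begin{equation}\label{R0}
\omega|t|V^\sigma(\mathcal E-q\iota)=|t|\,F_I .
\end{equation}
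Put $Z_0=U^0_\theta$. For $i\ge1$, let $Z_i$ be the projection of $\del_{x_i}U^0$ orthogonal to $Z_0$.

\begin{lemma}\label{cell}
Let $(\delta\mathcal S,\delta\mathcal A)$ be the linearization in $(U,\nu)$ at $(U^0,\nu^0)$ and $\e=0$. For tame $f$ and $a\in\R$ there is a unique triple $(v,\delta\nu,c)$, with $v$ tame and orthogonal to $Z_0,\dots,Z_N$, such that
\[
\delta\mathcal S=f+\sum_{i=0}^Nc^iZ_i,\qquad\delta\mathcal A=a .
\]
It depends smoothly on the parameters.
\end{lemma}

\begin{proof}
The linearization is a Hessian, so it is a self-adjoint Fredholm operator in $L^2\times\R$. It suffices to show that its kernel is spanned by the pairs $(Z_i,0)$.

Let $(v,\delta\nu)$ be in the kernel, and let $\hat s$ be the $s$-coordinate on the tangent space. After scaling, $\phi=v+\delta\nu\,\hat s\,U^0_\theta$ solves \eqref{lin} and grows at most linearly. As in \eqref{wr}, averaging in $\theta$ shows that $W(\phi,\mathsf U_\theta)$ is a multiple of $\delta\mathcal A=0$. By Proposition \ref{branch}(iii), $\phi$ is then a combination of the $\del_{x_i}\mathsf U$, the $R_i$ and $\mathsf U_\theta$. Comparing the terms that grow linearly, we see that $\delta\nu=0$ and that no $R_i$ occurs.
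\end{proof}

\subsubsection{Higher order approximations}
Keep $\Phi$ arbitrary for the moment. We determine formal series $U=\sum\e^jU^j$, $\nu=\sum\e^j\nu^j$ and $c=\sum_{j\ge1}\e^jc_j$ such that
\begin{equation}\label{formal}
\mathcal S=\sum_{i=0}^Nc^iZ_i,\qquad\mathcal A=I,\qquad U^j\perp Z_0,\dots,Z_N\quad(j\ge1).
\end{equation}
At order $\e^j$ this is the problem of Lemma \ref{cell}, with data given by the earlier terms. So the series exist and are unique. Each coefficient is a smooth function of $s$, $I$ and finitely many derivatives of $\Phi$ at $s$, and the $U^j$ are tame. By uniqueness, the construction commutes with $\tau$.

The first identity in \eqref{noe} gives
\[
c^0\langle Z_0,U_\theta\rangle=-\sum_{i\ge1}c^i\langle Z_i,U_\theta\rangle .
\]
So $c^0$ is a linear combination of $c^1,\dots,c^N$ with coefficients of order $\e$. We drop it from the notation and write $c=c[\Phi]\in\R^N$.

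Now vary $\Phi$ in $\mathcal R$, letting $U$ and $\nu$ follow. By \eqref{formal}, \eqref{R0} and the second identity in \eqref{noe}, the terms of order $\e^0$ give
\[
\delta\!\int|t|F_I\,ds=-\int\sum_{i,j\ge1}c_1^i\,\langle Z_i,Z_j\rangle\,\delta\Phi^j\,ds .
\]
Thus $c_1[\Phi]$ is the Euler--Lagrange operator of $\int F_I\,ds$ multiplied by an invertible matrix.

Since $\gamma$ is non-degenerate, for $I$ near $I_0$ the equation $c_1[\Phi_0]=0$ has a periodic solution $\Phi_0(I)$, smooth in $I$, with $\Phi_0(I_0)=0$. Moreover $Dc_1[\Phi_0]$ is invertible on periodic fields. We can therefore solve $c[\Phi]=0$ order by order, by a periodic series $\Phi=\sum\e^j\Phi_j(I)$.

We also need non-periodic solutions $\Psi=\sum\e^j\Psi_j$ of the linearized equation $Dc[\Phi]\Psi=0$ on $\R$. At each order this is an inhomogeneous Jacobi equation for $\Psi_j$. So there is exactly one formal solution $\Psi^v$ with $(\Psi(0),\Psi'(0))=v\in\R^{2N}$. By uniqueness,
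\begin{equation}\label{mono}
\tau^*\Psi^v=\Psi^{\Lambda v},
\end{equation}
where $\Lambda$ is a formal series of matrices. Its constant term is the monodromy of the Jacobi equation, so $\Lambda-\mathrm{Id}$ is invertible.

\subsection{Global approximation}
Fix a large integer $J$ and truncate all series after order $J$. Multiply \eqref{ans} by a smooth cutoff that equals $1$ for $|x|\le\log^2\e$ and $0$ for $|x|\ge2\log^2\e$. Call the result $u_{I,\theta_0,\e}$. It is defined on the cover. On the support of the cutoff we have $U=U^0(1+o(1))$, so the Taylor expansion of $U^p$ is legitimate. The errors due to the cutoff are $O(\e^\infty)$.

Put $\Theta(I,\e)=\int_0^\ell\nu\,ds>0$. Then
\begin{equation}\label{shift}
\tau^*u_{I,\theta_0,\e}=u_{I,\,\theta_0+\Theta/\e,\,\e}.
\end{equation}
Let $m$ be a large integer, $h=1/m$ and $|I-I_0|\le h$. Let $\e=\e_m(I)$ be the small solution of $\Theta(I,\e)=2\pi m\e$. Then $\e$ is comparable to $h$, we have $\Phi=O(h)$, and $u=u_{I,\theta_0,\e}$ descends to $M$.

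Choose a function $\rho$ that is comparable to $\dist(\cdot,K)$, equals it near $K$, is smooth off $K$, and satisfies $|\nabla\rho|\le C$ and $\Delta\rho\ge-C$. For a small fixed $a>0$ put
\[
\|f\|=\sup e^{a\rho/h}|f|,\qquad\|\phi\|_*=\|\phi\|+\|h^2\Delta\phi\| .
\]
The second norm controls $\|h\nabla\phi\|$. On the cover we use the same norms for $-\ell\le s\le2\ell$. From now on, \emph{exponents denoted by $C$ do not depend on $J$}; multiplicative constants may.

Let
\[
\mathcal F(u,\e)=-\e^2\Delta u+Vu-u_+^p,\qquad L=\del_u\mathcal F(u,\e).
\]
By construction, $\mathcal F(u_{I,\theta_0,\e},\e)$ and its first derivatives in $(I,\theta_0,\e)$ are $O(h^{J-C})$ on the cover. Let $\psi^\theta,\psi^I,\psi^\e$ be the partial derivatives of $u_{I,\theta_0,\e}$. Let $\psi^v$, for $v=O(1)$, be the derivative of the ansatz when $\Phi$ moves in the direction $\Psi^v$. All these functions are $O(h^{-2})$, and
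\begin{equation}\label{jac}
L\psi^\theta,\quad L\psi^I,\quad L\psi^v,\quad L\psi^\e+\del_\e\mathcal F\quad\text{are all }O(h^{J-C}).
\end{equation}
From \eqref{mono} and \eqref{shift} we get
\begin{equation}\label{jump}
\begin{gathered}
\tau^*\psi^\theta=\psi^\theta,\qquad\tau^*\psi^I=\psi^I+\beta_I\psi^\theta,\qquad\tau^*\psi^\e=\psi^\e+\beta_\e\psi^\theta,\\
\tau^*\psi^v=\psi^{\Lambda v}+\beta_v\psi^\theta+O(h^{J-C}).
\end{gathered}
\end{equation}
Here $\beta_I$ and $\beta_v$ are $O(h^{-1})$, while $\beta_\e=\del_\e(\Theta/\e)$ is comparable to $-h^{-2}$.

\begin{lemma}\label{frame}
Let $m\to\infty$, with arbitrary $\theta_0$ and $s_0\in[0,\ell]$ depending on $m$. Use the variables $y=(s-s_0)/\e$ and $x$. Along a subsequence, $u$ converges locally to a translated and scaled solution $\mathsf U$. There are linear combinations of $\psi^\theta,\psi^I,\psi^v$, with coefficients $O(h^{-1})$, that converge in $C^1_{loc}$ to a basis of the span of \eqref{fields}, with uniform exponential decay in $x$. Moreover, for suitable $v=O(1)$ and $b=O(h^{-1})$, the function $\psi^I-\psi^v-b\psi^\theta$ converges to a non-zero multiple of $\del_\iota\mathsf U$ plus a multiple of $\mathsf U_\theta$.
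\end{lemma}

\begin{proof}
Up to $O(h^\infty)$, a variation of $(\Phi,I,\theta_0)$ changes $u$ by
\[
\delta U+\big(\delta\theta_0+\e^{-1}\delta S\big)U_\theta-\e^{-1}\delta\Phi\cdot\nabla_xU .
\]
Clearly $\psi^\theta\to\mathsf U_\theta$. In any other variation we may choose $\delta\theta_0=-\e^{-1}\delta S(s_0)$. By the choice of $v$ we may also prescribe $\delta\Phi(s_0)$ and $\delta\Phi'(s_0)$.

With $\delta\Phi(s_0)=\e e_i$ and $\delta\Phi'(s_0)=0$, the limit is $-\del_{x_i}\mathsf U$. With $\delta\Phi(s_0)=0$, the limit is
\[
\delta U^0+y\big(\delta\nu^0\,U^0_\theta-\delta\Phi'(s_0)\cdot\nabla_xU^0\big).
\]
This is the variation of the solution on the tangent space with respect to its axis and its action. For $\delta\Phi'(s_0)=e_i$ and $\delta I=0$ it is an infinitesimal rotation. For $\delta\Phi'(s_0)=0$ and $\delta I=1$ it is the last function in the statement.
\end{proof}

\section{The reduction and the proof of Theorem \ref{t2}}

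\subsection{Setting-up of the problem}
For a function $\psi$ supported in the tube, put
\[
W_s(\phi,\psi)=\e^{1-N}\int\varrho\,g^{0\beta}(\psi\,\del_\beta\phi-\phi\,\del_\beta\psi)(s,X)\,dX .
\]
Green's formula gives
\begin{equation}\label{green}
\frac d{ds}W_s(\phi,\psi)=\e^{-1-N}\int\varrho\,(\phi L\psi-\psi L\phi)\,dX .
\end{equation}
Also $W_\ell(\phi,\psi)=W_0(\tau^*\phi,\tau^*\psi)$.

For each $(I,\theta_0)$ we first find a function $\phi$ on $M$ and numbers $\eta,\mu$ such that
\begin{equation}\label{proj}
\mathcal F(u+\phi,\e+\eta)=\mu\psi^\theta,\qquad W_0(\phi-\eta\psi^\e,\psi^\theta)=W_0(\phi-\eta\psi^\e,\psi^I)=0 .
\end{equation}
Afterwards we choose $(I,\theta_0)$ so that $\mu=0$.

\subsection{Analysis of the linear operator}

\begin{proposition}\label{inv}
There is $C_1$, independent of $J$, such that the following holds for large $J$ and then for large $m$. The problem
\[
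L\phi+\eta\,\del_\e\mathcal F=\mu\psi^\theta+f,\qquad W_0(\phi-\eta\psi^\e,\psi^\theta)=a_1,\qquad W_0(\phi-\eta\psi^\e,\psi^I)=a_2
\]
has a unique solution, and
\[
\|\phi\|_*+|\eta|+|\mu|\le Ch^{-C_1}\big(\|f\|+|a_1|+|a_2|\big).
\]
\end{proposition}

\begin{proof}
The function $e^{-a\rho/h}$ is a strict supersolution of $-\e^2\Delta+V/2$. So $-\e^2\Delta+V$ is an isomorphism between our two spaces. The operator $L$ differs from it by a compactly supported potential, and we have added two unknowns and two conditions. The problem therefore has Fredholm index zero, and it suffices to prove the estimate.

Suppose that the estimate fails along a sequence $m\to\infty$. Normalize the left-hand side to be $1$, so that the data are $o(h^{C_1})$. Write $A\approx A'$ if
\[
|A-A'|\le Ch^{-C}\big(\|f\|+|a_1|+|a_2|+h^J\big).
\]
The exponent $C$ will be increased finitely many times, independently of $C_1$ and $J$. We then take $J>C_1>C+2$. Thus every quantity $\approx0$ is $o(h^2)$.

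On the cover put $\tilde\phi=\phi-\eta\psi^\e$. By \eqref{jac} and \eqref{jump},
\[
L\tilde\phi\approx\mu\psi^\theta,\qquad\tau^*\tilde\phi=\tilde\phi-\eta\beta_\e\psi^\theta .
\]

\medskip\noindent{\bf Step 1: $\mu\approx0$.}
Since $W$ is antisymmetric, $W_\ell(\tilde\phi,\psi^\theta)=W_0(\tilde\phi,\psi^\theta)$. Integrate \eqref{green} over $[0,\ell]$. The integral $\int_M(\psi^\theta)^2$ is comparable to $h^N$, because $I_0>0$. Hence $\mu\approx0$.

It follows that the Wronskian of any two of $\tilde\phi,\psi^\theta,\psi^I,\psi^v$ is constant in $s$, up to an error $\approx0$. In particular, for all $s\in[0,\ell]$,
\begin{equation}\label{two}
W_s(\tilde\phi,\psi^\theta)\approx0,\qquad W_s(\tilde\phi,\psi^I)\approx0 .
\end{equation}

\medskip\noindent{\bf Step 2: $\eta\approx0$.}
By \eqref{jump},
\[
W_0(\psi^\theta,\psi^v)\approx W_\ell(\psi^\theta,\psi^v)\approx W_0(\psi^\theta,\psi^{\Lambda v}).
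\]
Since $\Lambda-\mathrm{Id}$ has a bounded inverse, $W_0(\psi^\theta,\psi^v)\approx0$ for all bounded $v$. The last assertion of Lemma \ref{frame} and \eqref{wr} now show that $|W_0(\psi^\theta,\psi^I)|\ge c>0$. By \eqref{two} and \eqref{jump},
\[
0\approx W_\ell(\tilde\phi,\psi^I)=W_0\big(\tilde\phi-\eta\beta_\e\psi^\theta,\ \psi^I+\beta_I\psi^\theta\big)\approx-\eta\beta_\e W_0(\psi^\theta,\psi^I).
\]
Hence $\eta\approx0$. So $\tilde\phi\approx\phi$ and $L\phi\approx0$.

\medskip\noindent{\bf Step 3: all Wronskians of $\phi$ are small.}
The function $\phi$ is periodic. By \eqref{jump} and \eqref{two},
\[
W_0(\phi,\psi^v)\approx W_\ell(\phi,\psi^v)\approx W_0(\phi,\psi^{\Lambda v}).
\]
Therefore $W_s(\phi,\psi^v)\approx0$ for all bounded $v$ and all $s\in[0,\ell]$.

\medskip\noindent{\bf Step 4: conclusion.}
We now have $\|\phi\|_*\to1$ and $\|L\phi\|\to0$. For a large fixed $R$, we have $pu^{p-1}\le V/2$ where $\rho\ge Rh$. The maximum principle then gives $|\phi|\ge c>0$ at some point with $\rho\le Rh$.

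Rescale around the corresponding $s_0$, as in Lemma \ref{frame}. A subsequence of $\phi$ converges in $C^1_{loc}$ to a non-zero bounded solution $\phi_\infty$ of \eqref{lin}. By \eqref{two}, Step 3 and Lemma \ref{frame}, the Wronskian of $\phi_\infty$ with each function in \eqref{fields} vanishes. But $\phi_\infty$ lies in their span by Proposition \ref{branch}(iii), and $W$ is non-degenerate on that span. This is a contradiction.
\end{proof}

\subsection{The nonlinear scheme}
Let $\alpha=\min(1,p-1)$. On the set $\|\phi\|_*\le1$, $|\eta|\le h^2$, the derivative of $\mathcal F(u+\phi,\e+\eta)$ is $\alpha$-H\"older with constant $O(h^{-C})$. Let $A$ be any given number, and take $J$ large. Proposition \ref{inv} and the contraction principle give a solution of \eqref{proj} with
\[
\|\phi\|_*+|\eta|+|\mu|=O(h^{J-C}).
\]
By the implicit function theorem, it is $C^1$ in $(I,\theta_0)$. It is $2\pi$-periodic in $\theta_0$.

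Differentiating \eqref{proj} in $I$ or $\theta_0$ produces a small perturbation of the problem in Proposition \ref{inv}, with data $O(h^{\alpha(J-C)-C})$. So $\phi,\eta,\mu$ and their first derivatives are $O(h^A)$. Put $\hat u=u+\phi$ and $\hat\e=\e+\eta$.

\subsubsection{Proof of Theorem \ref{t2}}
Consider the normalized energy and its derivative in $\e$:
\[
E(u,\e)=\e^{-N}\int_M\Big(\frac{\e^2|\nabla u|^2+Vu^2}2-\frac{u_+^{p+1}}{p+1}\Big),\qquad
\Gamma(u,\e)=\del_\e E(u,\e).
\]
In setting (b) we divide the volume by $|S^{k-1}|$. By \eqref{proj}, on the cylinder of parameters $(I,\theta_0)$ we have
\begin{equation}\label{dE}
d\,E(\hat u,\hat\e)=\mu\,\hat\e^{-N}\int_M\psi^\theta\,d\hat u+\Gamma(\hat u,\hat\e)\,d\hat\e .
\end{equation}

We compute $\Gamma$ at the approximate solution, using
\[
\e\Gamma=\e^{2-N}\int_M|\nabla u|^2-NE .
\]
Integrate first in $x$. Up to $O(h^{J-C})$, what remains is the integral over $[0,\ell]$ of a smooth function of $(s,\theta,I,\e)$, evaluated at $\theta=\theta_0+S(s)/\e$. The phase closes up and $\nu>0$. So, by integration by parts, the non-constant Fourier modes in $\theta$ contribute $O(h^\infty)$, together with their first derivatives. By \eqref{poh}, the mean in $\theta$ at $\e=0$ is $\omega|t|V^\sigma q\iota=I\nu^0$. Hence
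\[
\e\Gamma=I\,\Theta(I,0)+\e\,g_1(I,\e)+O(h^{J-C})
\]
with $g_1$ smooth. Since $\Theta(I,\e)=2\pi m\e$, we obtain
\[
\Gamma(\hat u,\hat\e)=2\pi mI+g_2(I)+O(h^{A-C})\quad\text{in }C^1,\qquad g_2'=O(1).
\]

Let $\Gamma_0=2\pi mI_0+g_2(I_0)$, and take $A$ large. The level set $\{\Gamma(\hat u,\hat\e)=\Gamma_0\}$ is then a closed $C^1$ curve $I=I(\theta_0)$, with
\[
|I-I_0|+|I'|=O(h^{A-C}).
\]
Choose a point of this curve where $E(\hat u,\hat\e)-\Gamma_0\hat\e$ is maximal. By \eqref{dE}, at that point
\[
\mu\int_M\psi^\theta\,\frac{d\hat u}{d\theta_0}=0,\qquad\text{where}\quad\frac{d\hat u}{d\theta_0}=\psi^\theta+O(h^{A-C}).
\]
Therefore $\mu=0$.

So $\mathcal F(\hat u,\hat\e)=0$, and $\hat u>0$ by the maximum principle. The bounds \eqref{conc} and the expansion \eqref{prof}, with $\xi=\Phi_1(I_0)$, follow from the form of $u$ and from $\|\phi\|=O(h^A)$. \qed

\section{Proofs of Theorems \ref{t1} and \ref{t3}}

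\subsection{Proof of Theorem \ref{t1}}
In case (i) we have $\sigma=\frac12$. Proposition \ref{law} gives $T=e-B=\mathsf m>0$. The normal part of \eqref{curve} is $T\kappa=\frac12T\nabla^\perp\log V$, which is \eqref{amn}.

For (ii) and (iii), work in setting (a) or (b). Let $\gamma_0$ be a non-degenerate critical curve of $\int\omega V^\sigma ds$ such that
\begin{equation}\label{trans}
\nabla^\perp\log\big(\omega V^{\sigma-\frac12}\big)\not\equiv0\quad\text{on }\gamma_0 .
\end{equation}
By Proposition \ref{branch}(ii), $F_I$ is smooth in $I$ up to $I=0$. The implicit function theorem gives a smooth family of non-degenerate critical curves $\gamma_I$ of $\int F_I\,ds$ for small $I\ge0$, and \eqref{trans} persists on them.

For $I>0$, the last term in \eqref{geo} does not vanish identically on $\gamma_I$. So the submanifold $K_I$ generated by $\gamma_I$ violates \eqref{amn}. It is a concentration set by Theorem \ref{t2}. The statement about the profile follows from \eqref{prof} and Proposition \ref{branch}(ii).

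It remains to arrange \eqref{trans}. On $\gamma_0$ we have $\sigma\nabla^\perp\log V=\kappa-\nabla^\perp\log\omega$. So the left-hand side of \eqref{trans} equals
\begin{equation}\label{last}
\Big(1-\frac1{2\sigma}\Big)\kappa+\frac1{2\sigma}\nabla^\perp\log\omega .
\end{equation}
When $\omega\equiv1$, this proves (iii).

For (ii), let $\gamma_0$ be a round circle in $\bar M$. In setting (b), take it in a plane containing the $r$-direction. Prescribe $V=1$ on $\gamma_0$. Prescribe $\nabla^\perp V$ so that $\gamma_0$ is critical. Take the normal Hessian of $V$ to be a large multiple of the identity, so that $K_0$ is strictly stable. Extend $V$ smoothly and positively, equal to a constant away from $\gamma_0$.

If $\sigma\ne\frac12$, then \eqref{last} is non-zero at a point where $\nabla^\perp\omega=0$, and such points exist. If $\sigma=\frac12$, then $k\ge2$, and \eqref{last} is non-zero where $r$ is maximal. \qed

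\subsection{Proof of Theorem \ref{t3}}
Part (ii) is Theorem \ref{t2} for $I>0$, and \cite{dKW,MSY} for $I=0$.

For (i), let $u_j$ satisfy \eqref{conc}, and pass to the subsequence of Proposition \ref{law}. In Fermi coordinates write $g=a(s,X)^2ds^2+dX^2$, and let $\chi(X)$ be a cutoff equal to $1$ near $0$. Put
\[
T_j(s)=\e_j^{-1}\int\chi\,a^{-1}S_j(\del_s,\del_s)\,dX .
\]
Testing \eqref{stress} with $f(s)\chi(X)\del_s$ gives $|\int T_jf'|\le C\int|f|$. So the $T_j$ are uniformly Lipschitz, and they converge uniformly to $T=e-B$.

Let $s_j\to s$. Rescale $u_j$ around $\gamma(s_j)$, and normalize the potential to be $1$. Every subsequential limit is a positive solution of $\Delta u-u+u^3=0$ in $\R^2$. It decays uniformly in $x$, and it is bounded below on the line $x=0$. Its Hamiltonian is $T(s)V(\gamma(s))^{-3/2}$.

The lower bound excludes the radial ground state. By the classification of \cite{WY}, the limit is therefore a translate of $\mathsf U$, with an action $\iota(s)\in[0,I_*)$ determined by
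\[
T=V^{3/2}H(\iota).
\]
In particular $T>0$. So $\iota$ is continuous, with values in a compact subinterval of $[0,I_*)$. There $q$ is bounded below, so $\iota$ is Lipschitz and the periods of the limits are bounded.

Now average $\e_j\int\chi\,|\del_su_j|^2dX$ over an interval of length $R\e_j$. By the compactness just described, the average equals $V^{3/2}\iota q(\iota)+O(1/R)+o(1)$, uniformly in the position of the interval. Hence
\[
B=V^{3/2}\iota\,q(\iota).
\]

The tangential part of \eqref{curve} is $T'=(\frac32T+B)V'/V$. On the other hand, $H'=-q$ gives $T'=\frac32TV'/V-V^{3/2}q\,\iota'$. Therefore $(\iota V)'=0$, that is, $\iota=I/V$ for a constant $I$. The normal part of \eqref{curve} is now
\[
\kappa=\Big(\frac32+\frac{\iota q}H\Big)\nabla^\perp\log V ,
\]
which is \eqref{geo}. \qed

\subsection{Proof of Corollary \ref{cor}}
For the circle of radius $r$, equation \eqref{geo} reads
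\[
-\frac{rV'}V=\Big(\frac32+\frac{\iota q}H\Big)^{-1}.
\]
By Proposition \ref{branch}, the right-hand side takes exactly the values in $(0,\frac23]$ as $\iota$ ranges over $[0,I_*)$.

Fix a corresponding $I$ and put $f(r)=\log F_I$. Expanding the second variation in Fourier series shows that the circle is degenerate exactly when $1-r^2f''(r)$ is the square of an integer. Since $f''(r)$ is a non-constant affine function of $V''(r)$, this excludes only a discrete set of values of $V''(r)$.

Finally, choose such a $V$ with $-rV'<\frac23V$ everywhere. Then dilations strictly increase $\int V^{3/2}ds$, so no closed curve satisfies \eqref{amn}. \qed

\section{Appendix: Proof of Proposition \ref{branch}}

Along any smooth branch, the mean energy $\mathcal E$ is stationary in $U$. So $d\mathcal E=\iota\,dq$, and $H=\mathcal E-q\iota$ gives $dH=-q\,d\iota$. Also, by the maximum principle, a solution of \eqref{lin} with $|\phi|\le C(1+|y|)$ satisfies $|\phi|\le C(1+|y|)e^{-|x|/2}$.

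\subsection{Small amplitude}
The operator $L_0=-\Delta_x+1-pw^{p-1}$ has exactly one negative eigenvalue $-q_0^2$, with a radial eigenfunction $Z$. Its kernel is spanned by the $\del_{x_i}w$; see \cite{Kw,NT}.

We recall the bifurcation of \cite{Da} in a form that gives smoothness for every $p>1$. Fix $1<p'<p$. Consider continuous functions $f$, even in $\theta$ and radial in $x$, with norm $\sup_xw^{-p'}\|f(\cdot,x)\|_{H^1(S^1)}$. The operator
\[
G_q=(-q^2\del_\theta^2-\Delta_x+1)^{-1}
\]
is holomorphic in $q$. It is a convolution in $x$ whose kernel is dominated in norm by that of $(1-\Delta_x)^{-1}$. So $\|G_qf(\cdot,x)\|_{H^1}\le Cw(x)\|f\|$. Since $H^1(S^1)$ is a Banach algebra, the map $f\mapsto(G_qf)^p$ is analytic near $w^p$. Its derivative is compact, because $p'<p$.

Apply the Crandall--Rabinowitz theorem \cite{CR} to $f=(G_qf)^p$. We obtain an analytic branch
\[
U=w+bZ\cos\theta+O(b^2w),\qquad q=q_0+O(b^2).
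\]
Changing the sign of $b$ shifts $\theta$ by $\pi$. So $H$ and $\iota$ are even in $b$, and $\iota=\frac12q_0\|Z\|_2^2\,b^2+O(b^4)$. Since $H(0)=\frac{p-1}{2(p+1)}\int w^{p+1}>0$, this proves (i) and (ii).

For (iii), write \eqref{lin} as $-\phi_{yy}+L_0\phi=\zeta$, where $|\zeta|\le C|b||\phi|$. Let $\Pi$ be the $L^2(dx)$-projection onto the span of $Z$ and the $\del_{x_i}w$. On its kernel we have $L_0\ge c_0>0$. Fix $0<\delta<\sqrt{c_0}$, and put $|\phi|_\delta=\sup_ye^{-\delta|y|}\|\phi(y,\cdot)\|_2$.

Suppose that $\Pi\phi=\Pi\phi_y=0$ at $y=0$. Variation of constants bounds $|\Pi\phi|_\delta$ by $C|\zeta|_\delta$. The Green function $\frac12L_0^{-1/2}e^{-|y|\sqrt{L_0}}$ gives the same bound for $\phi-\Pi\phi$. For small $b$ this forces $\phi=0$. So the solutions in (iii) form a space of dimension at most $2N+2$. The functions \eqref{fields} belong to it, and they are independent by \eqref{wr}.

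\subsection{The planar cubic equation}
We use the following results of Wei--Yang \cite[Theorems 1.1 and 1.2, Lemma 2.4 and Section 6]{WY}.

\smallskip
\emph{Let $u>0$ solve $\Delta u-u+u^3=0$ in $\R^2$, with $u\to0$ as $|x|\to\infty$ uniformly in $y$. Then $0\le H\le\frac43$, and $H$ determines $u$ up to translation. For $H=0$, $u$ is the radial ground state $Q$, and for $H=\frac43$ it is $w$. For $0<H<\frac43$, it is a periodic solution $\mathsf U$, even in $x$ and $y$, whose least period $P$ decreases from $\infty$ to $2\pi/\sqrt3$ as $H$ increases. It satisfies $\mathsf U_x<0$ for $x>0$ and $\mathsf U_y<0$ for $0<y<P/2$. It has Morse index one on the strip $0<y<P/2$ with Neumann conditions. Finally, $\mathsf U\to Q$ locally as $H\to0$.}
\smallskip

Let $\Omega=(0,\infty)\times(0,P/2)$, and let $\mathcal Q(\phi)=\int_\Omega|\nabla\phi|^2+(1-3\mathsf U^2)\phi^2$. Let $\mathcal X_{odd}$ consist of the $\phi\in H^1(\Omega)$ that vanish on $x=0$. Let $\mathcal X_{even}$ consist of those with
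\[
\int\phi\,\mathsf U_{yy}\,dx=0\quad\text{on }y=0\text{ and on }y=P/2 .
\]
Put $Y_{odd}=\mathsf U_x$ and $Y_{even}=\mathsf U_y$.

\begin{lemma}\label{coer}
In both cases, $\mathcal Q(\phi)\ge c\dist_{H^1}(\phi,\R Y)^2$ for all $\phi\in\mathcal X$.
\end{lemma}

\begin{proof}
In both cases $Y\in\mathcal X$, and $Y$ is $\mathcal Q$-orthogonal to $\mathcal X$. The form $\mathcal Q$ is a compact perturbation of the squared $H^1$ norm. So it suffices to show that $\mathcal Q>0$ on $\mathcal X\setminus\R Y$. In the odd case this holds because $-\mathsf U_x>0$ is the ground state.

In the even case we use a nodal argument in the spirit of \cite{DGP} and \cite{WY}. If the claim fails, then $\mathcal Q\le0$ on a plane in $\mathcal X_{even}$. This plane contains some $\phi\ne0$ orthogonal to the first Neumann eigenfunction of $\Omega$. Since the Morse index is one, $\phi$ is a second Neumann eigenfunction, with eigenvalue $0$. By Courant's theorem it has exactly two nodal domains $D_+$ and $D_-$.

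By Hopf's lemma, $\mathsf U_{yy}$ has a strict sign on each horizontal side of $\Omega$. By unique continuation, $\phi$ does not vanish identically on either of them. Since $\phi\in\mathcal X_{even}$, it changes sign on both.

It also changes sign on the side $x=0$. Otherwise $\phi_+$ or $\phi_-$ would belong to $\mathcal X_{odd}$ and have $\mathcal Q=0$. It would then be a non-zero multiple of $\mathsf U_x$, although it vanishes on an open set.

So each of $D_\pm$ contains an arc that joins the two horizontal sides, and each reaches the side $x=0$. But one of the two arcs separates the other from that side. This is a contradiction.
\end{proof}

\begin{lemma}\label{liou}
Let $\phi$ solve \eqref{lin} with $|\phi|\le C(1+|y|)$. Suppose that $\phi$ is odd or even in $x$, and that $W(\phi,Y)=0$ for the corresponding $Y$. Then $\phi\in\R Y$.
\end{lemma}

\begin{proof}
On the lines $y=jP/2$ we have $\mathsf U_y=\mathsf U_{xy}=0$. On these lines, the condition $W(\phi,Y)=0$ reads $\int\phi_y\mathsf U_x=0$ in the odd case and $\int\phi\,\mathsf U_{yy}=0$ in the even case. So Lemma \ref{coer} applies to $\phi$ on each half-strip $\Omega_j=(0,\infty)\times(jP/2,(j+1)P/2)$.

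Write $\phi=c_jY+r_j$ on $\Omega_j$, with $r_j$ of minimal $H^1$ norm, and put
\[
\Xi_j=\int_0^\infty\phi\phi_y\Big|_{y=jP/2}dx .
\]
Integration by parts and Lemma \ref{coer} give $\Xi_{j+1}-\Xi_j\ge c\|r_j\|_{H^1}^2$.

By the orthogonality relations above, $\Xi_j$ and $\Xi_{j+1}$ are unchanged if $\phi$ is replaced by $r_j$. Test the equation for $r_j$ with $r_j$ times an affine function of $y$. This gives $|\Xi_j|+|\Xi_{j+1}|\le C\|r_j\|^2_{H^1}$. Hence
\[
\Xi_{j+1}-\Xi_j\ge c\big(|\Xi_j|+|\Xi_{j+1}|\big).
\]
Unless $\Xi\equiv0$, this forces exponential growth in one direction, which is excluded. So all $r_j$ vanish. The $c_j$ coincide because $\phi$ is $C^1$.
\end{proof}

We now finish the proof. Consider the map that sends $(U,q)$ to the left-hand side of the equation and to the mean Hamiltonian, on functions even in both variables. Its derivative is Fredholm of index zero. An element $(v,\delta q)$ of its kernel gives a solution $\phi=v+\delta q\,yU_\theta$ of \eqref{lin} with $W(\phi,\mathsf U_y)=-\delta H=0$. By Lemma \ref{liou} and parity in $y$, $\phi=0$, and so $(v,\delta q)=0$.

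By the implicit function theorem and the uniqueness in \cite{WY}, the family is therefore smooth in $H$. Since $dH=-q\,d\iota$, we may use $\iota$ as the parameter. By uniqueness again, near $H=\frac43$ the family is the small amplitude branch constructed above. This proves (i) and (ii).

For (iii), split $\phi$ into its odd and even parts in $x$. By \eqref{wr}, we can subtract multiples of $R_1$ and $\del_\iota\mathsf U$ so that Lemma \ref{liou} applies to both parts.

Finally, let $H\to0$. Since $\mathsf U\to Q$ locally and $\mathsf U$ is monotone, it is uniformly small outside fixed discs around its maxima. By the maximum principle it decays exponentially away from them, uniformly in $H$. Hence $\iota\to I_*=\frac1{2\pi}\int_{\R^2}Q_y^2$. Evaluating $H$ on the line $y=P/2$ gives $H\le Ce^{-cP}$. Therefore $\iota q/H=2\pi\iota/(PH)\to\infty$. \qed

\end{document}
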